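\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\Z{\mathcal{Z}}
\def\T{\mathrm{T}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\G{\mathrm{G}}
\def\tr{\mathrm{tr}}
\def\vol{\mathrm{vol}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title[Closed hypersurfaces and parallel spinors]{Closed hypersurfaces in manifolds with parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which closed $4k$-manifolds are hypersurfaces in possibly incomplete manifolds with parallel spinors. For $k=1$ every spin manifold occurs, but for $k\ge2$ the h-principle fails. A simply connected manifold with a non-zero Pontryagin number occurs exactly when its stable tangent bundle is pulled back from a compact $4k$-orbifold with a parallel spinor.
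\end{abstract}

\maketitle

\section{Introduction}

A closed connected manifold $M^n$ will be called {\it admissible} if it is a two-sided hypersurface in a Riemannian spin manifold $\Z^{n+1}$ carrying a non-zero spinor $\Psi$ with
$$\nabla\Psi=0.$$
The metric of $\Z$ is not required to be complete. One may therefore take $\Z=M\times\RM$, and it makes no difference whether $M$ is embedded or immersed.

This notion has an intrinsic meaning. The restriction $\psi$ of $\Psi$ to $M$ is a {\it generalized Killing spinor}: it satisfies $\nabla_X\psi=A(X)\cdot\psi$ with $A$ symmetric \cite{bgm}. By a theorem of Ammann, Moroianu and Moroianu \cite{amm}, every real analytic solution of this equation arises in this way. Since $\Z$ is Ricci-flat, hence analytic, and $M$ can be approximated by analytic hypersurfaces, a manifold is admissible if and only if it has an analytic metric with an analytic generalized Killing spinor.

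The basic existence problem is to decide which closed spin manifolds are admissible. The answer is known to be positive:
\begin{enumerate}
\item for stably parallelizable manifolds, and thus for $n\le3$, since these immerse in $\RM^{n+1}$ by Hirsch's theorem \cite{hi};
\item for manifolds with real Killing spinors, by B\"ar's cone construction \cite{ba};
\item for all closed spin $7$-manifolds, by work of Crowley and Nordstr\"om \cite{cn} which uses Bryant's embedding theorem \cite{br}.
\end{enumerate}

There is an obvious necessary condition: the structure group of $\T M\oplus\RM$ must reduce to the holonomy group of some metric with a parallel spinor. The first and third results suggest an h-principle, according to which this condition would also be sufficient. The purpose of this article is to settle that question in all dimensions $n=4k$.

In dimension 4 the answer is positive. We show in Theorem \ref{dim4} that every closed spin $4$-manifold immerses in the product of a K3 surface with a line. The proof relies on the theorems of Donaldson and Furuta, and some input of this kind is unavoidable (Section \ref{final}).

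In every dimension $4k\ge8$ the answer is negative. If an admissible manifold has a non-zero Pontryagin number, then its first real Pontryagin class is non-zero (Theorem \ref{p1}). This excludes manifolds for which $\T M\oplus\RM$ has an $\SU(2k)$-structure (Corollary \ref{hp}). In particular, the result of Crowley and Nordstr\"om does not extend to dimension 8.

The obstruction reflects a rigidity phenomenon. When $M$ is simply connected and has a non-zero Pontryagin number, the ambient metric, although given only on a thin neighbourhood of $M$, must come from $N\times\RM$ for some {\it compact} orbifold $N$. This yields a necessary and sufficient condition for such an $M$ to be admissible (Theorem \ref{main}).

The proof starts from a parallel vector field on $\Z$, which defines a Riemannian foliation. Molino's structure theory \cite{mo} is not available, for lack of completeness. We use instead the classifying manifold of an analytic coframe, a construction going back to Cartan (see \cite{fs}). The hypersurface defines a signed measure on this manifold, and Stokes' theorem forces the measure to have constant sign. Bochner-type arguments then apply as if the leaf space were compact.

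\section{Preliminaries}

We refer to \cite{be} and \cite{jo} for the facts on holonomy used below. Let $\Z^{n+1}$ be a connected Riemannian spin manifold with a parallel spinor $\Psi$ of unit length. Its metric is Ricci-flat, and so real analytic in harmonic coordinates \cite{dk}.

By the local de Rham decomposition, $\Z$ is locally the product of a flat factor of dimension $d_0$ and of irreducible non-flat factors of dimensions $d_1,\ldots,d_l$. The restricted holonomy group is the product of those of the factors. By the classification of Berger and Wang \cite{wa}, each non-flat factor has holonomy
\begin{equation}\label{list}
\SU(m),\qquad \Sp(m),\qquad \G_2\qquad\hbox{or}\qquad\Spin(7).
\end{equation}
Thus for $i\ge1$ the number $d_i$ is even or equal to 7.

If $M\subset\Z$ is a closed two-sided hypersurface, then $\T\Z|_M=\T M\oplus\RM$. Hence $M$ is spin, and its real Pontryagin classes are represented by the Pontryagin forms of $\Z$.

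\begin{elem}\label{line}
If $n=4k$ and $M$ has a non-zero Pontryagin number, then $d_0=1$ and $d_1,\ldots,d_l$ are multiples of $4$.
\end{elem}
\begin{proof}
Some monomial of degree $n$ in the Pontryagin forms of $\Z$ is non-zero at some point. It is a sum of products of forms on the non-flat factors, whose degrees are multiples of 4. Let $r_i\in\{0,1,2,3\}$ be the remainder of $d_i$ modulo 4. Then
$$\sum_{i\ge1}(d_i-r_i)\ \ge\ n\ =\ d_0-1+\sum_{i\ge1}d_i,$$
so $d_0+\sum r_i\le1$. This number is congruent to $n+1$ modulo 4, hence equal to 1. By \eqref{list}, no $r_i$ equals 1, and the claim follows.
\end{proof}

In this situation the restricted holonomy group fixes exactly one line, which is then preserved by the full holonomy group. After passing to a double cover if necessary, $\Z$ has a parallel unit vector field $V$. We write $E:=V^\perp$, and we denote by $\upsilon:=V\lrcorner\,\vol_\Z$ the volume form of $E$. This is a closed $n$-form on $\Z$, whose restriction to $M$ may change sign.

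The curvature forms $R_{ij}$, taken in a local orthonormal frame of $E$, are sections of $\Lambda^2E$. We set
$$|R|^2:=\sum_{i,j}|R_{ij}|^2,\qquad \rho:=\sum_{i,j}R_{ij}\wedge R_{ij},$$
so that $\rho$ represents $8\pi^2p_1$. The next identity is familiar from the topology of compact manifolds with special holonomy, cf.\ \cite[Chapter 10]{jo}.

\begin{elem}\label{phi}
There is a parallel $(n-4)$-form $\Phi$ on $\Z$ with $\rho\wedge\Phi=|R|^2\,\upsilon$.
\end{elem}
\begin{proof}
Since $\Psi$ is parallel, $R_{ij}\cdot\Psi=0$ for all $i,j$. In the Clifford algebra every $2$-form satisfies $\alpha\cdot\alpha=\alpha\wedge\alpha-|\alpha|^2$. Summing over $\alpha=R_{ij}$ gives $\rho\cdot\Psi=|R|^2\Psi$. Define a parallel section $\Theta$ of $\Lambda^4E$ by
$$\la\beta,\Theta\ra=\mathrm{Re}\la\beta\cdot\Psi,\Psi\ra,\qquad\forall\ \beta\in\Lambda^4E.$$
Then $\la\rho,\Theta\ra=|R|^2$, and we take for $\Phi$ the Hodge dual of $\Theta$ in $E$.
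\end{proof}

\section{The measure defined by a hypersurface}\label{meas}

In this section we assume that $\Z$ has a parallel unit vector field $V$. Let $H\subset\SO(n)$ be a compact connected group and let $P\to\Z$ be a principal $H$-bundle of orthonormal frames of $E$ which is preserved by parallel transport. We will use two choices: the bundle of all oriented frames, and the holonomy bundle when $\Z$ is simply connected. In both cases $P$ is a connected analytic manifold.

Let $\theta$ be the $\RM^n$-valued tautological form on $P$, let $\omega$ be the connection form, and let $\tau$ be the pull-back of the $1$-form dual to $V$. Then
\begin{equation}\label{str}
d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+R(\theta\wedge\theta),\qquad d\tau=0.
\end{equation}
Write $(\theta,\omega)=(\vartheta^1,\ldots,\vartheta^s)$, where $s=n+\dim H$, and let $X_1,\ldots,X_s,V$ be the frame of $P$ dual to $\vartheta^1,\ldots,\vartheta^s,\tau$. The fields $X_1,\ldots,X_n$ are horizontal, and the other $X_a$ generate the action of $H$. By \eqref{str},
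$$[V,X_a]=0,\qquad [X_a,X_b]=\sum_cC_{ab}^cX_c,$$
where the $C_{ab}^c$ are affine functions of the components of $R$. These components are annihilated by $V$.

Let $u$ be a finite family of analytic functions on $P$ which are annihilated by $V$ and include the components of $R$. Denote by $j:P\to\RM^{\mathbb N}$ the map whose components are the members of $u$ and all their iterated derivatives along the $X_a$. We give $Q:=j(P)$ the quotient topology. The following is a version of Cartan's construction (cf.\ \cite{fs}), and we include its proof.

\begin{elem}\label{class}
The space $Q$ is a connected Hausdorff manifold and $j:P\to Q$ is a submersion. The fields $X_a$ project to vector fields spanning $\T Q$, and the action of $H$ descends to $Q$.
\end{elem}
\begin{proof}
Let $\varphi_t$ be the flow of one of the fields $X_a$ or $V$, and let $F$ be a component of $j$. The function $t\mapsto F(\varphi_tp)$ is analytic, and each of its derivatives at $t=0$ is zero or a component of $j(p)$. Therefore, as long as both sides are defined,
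\begin{equation}\label{flow}
j(p)=j(p')\quad\Longrightarrow\quad j(\varphi_tp)=j(\varphi_tp').
\end{equation}
Let $D_p\subset\T_pP$ be the common kernel of the differentials of the components of $j$. For $v\in D_p$, the analytic function $t\mapsto d(F\circ\varphi_t)(v)$ has vanishing Taylor series at $0$. Hence $d\varphi_t(D_p)=D_{\varphi_tp}$. Any two points of $P$ are joined by a chain of such flow lines, so $D$ has constant codimension $r$.

Near each point we can thus choose $r$ components $y=(y_1,\ldots,y_r)$ of $j$ with $\ker dy=D$. On a neighbourhood $U$ where $y$ has connected fibres, every component of $j$ is a smooth function of $y$.

If $j(p)=j(p')$, then composing the $s+1$ flows and using \eqref{flow} gives a diffeomorphism between neighbourhoods of $p$ and $p'$ which preserves $j$. It follows that $j:P\to Q$ is open, and that the maps $y:j(U)\to\RM^r$ form a smooth atlas. The space $Q$ is Hausdorff because it injects continuously into $\RM^{\mathbb N}$.

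Each $X_ay_i$ is a component of $j$, so $X_a$ projects to $Q$. The projections span $\T Q$ since $V\in D$. Finally, $H$ is connected, so its action descends by \eqref{flow}.
\end{proof}

Let $M\subset\Z$ be a closed oriented hypersurface. Then $P|_M$ is a closed oriented manifold of dimension $s$. With $\Omega:=\vartheta^1\wedge\ldots\wedge\vartheta^s$, the formula
$$\mu(F):=\int_{P|_M}(F\circ j)\,\Omega$$
defines a compactly supported signed measure on $Q$. If $F$ is $H$-invariant, it can be viewed as a function on $\Z$, and integration over the fibres gives
\begin{equation}\label{fibre}
\mu(F)=\vol(H)\int_MF\,\upsilon .
\end{equation}

\begin{epr}\label{sign}
One has $\mu(X_aF)=0$ for all $F\in C^\infty(Q)$ and all $a$. If $\mu\ne0$, then $Q$ is compact and $\mu$ is a smooth nowhere vanishing density.
\end{epr}
\begin{proof}
We first check that $\sum_bC_{ab}^b=0$. If $X_a$ is vertical, this sum is, up to sign, the trace of an element of the Lie algebra $\mathfrak h$ acting on $\RM^n\oplus\mathfrak h$. It vanishes since $H$ is compact. If $X_a$ is horizontal, then by \eqref{str} the bracket with $X_a$ sends horizontal frame fields to vertical fields and conversely, so each term is zero.

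As $d\Omega=0$, we get $d(X_a\lrcorner\,\Omega)=\mathcal L_{X_a}\Omega=0$. The function $F\circ j$ is annihilated by $V$, whence
$$d\big((F\circ j)\,X_a\lrcorner\,\Omega\big)=\big((X_aF)\circ j\big)\,\Omega .$$
The first statement follows from Stokes' theorem on $P|_M$.

In a chart of $Q$, this says that the distribution $\mu$ satisfies $\sum_i\partial_i(X_a^i\mu)=0$ for all $a$. Locally, $r$ of the fields $X_a$ form a frame. Solving the corresponding equations, we obtain
$$\partial_i\mu=b_i\,\mu,\qquad i=1,\ldots,r,$$
with smooth coefficients $b_i$. By induction on the local Sobolev regularity, $\mu$ is smooth. By uniqueness for linear ordinary differential equations, its zero set is open and closed. If $\mu\ne0$, this set is therefore empty, and $Q$ coincides with the support of $\mu$, which is compact.
\end{proof}

Every monomial of degree $n$ in the Pontryagin forms equals $F\upsilon$, where $F$ is an invariant polynomial in the components of $R$. If $M$ has a non-zero Pontryagin number, \eqref{fibre} thus shows that $\mu\neq0$, whatever the choice of $u$. Since $j$ is onto, we obtain:

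\begin{ecor}\label{pos}
Suppose that $M$ has a non-zero Pontryagin number. Then $Q$ is compact. If $F\ge0$ is an $H$-invariant smooth function on $Q$ which is not identically zero on $\Z$, then $\int_MF\upsilon$ is non-zero and has the same sign as $\int_M\upsilon$. In particular $\int_M\upsilon\ne0$.
\end{ecor}

\section{Admissible manifolds of dimension $4k$}

\subsection{The case of dimension $4$}
Let $K$ be a K3 surface with a hyperk\"ahler metric. It is simply connected, has signature $-16$, and its intersection form is
$$\Lambda=2(-E_8)\oplus3U,$$
where $U$ is the hyperbolic plane. Let $M$ be a closed connected spin $4$-manifold. By Rokhlin's theorem we may orient $M$ so that its signature is $-16d$ for some integer $d\ge0$.

\begin{elem}\label{map}
There exists a map $f:M\to K$ of degree $d$.
\end{elem}
\begin{proof}
If $d=0$ we take a constant map, so assume $d>0$. The intersection form of $M$, defined on $H^2(M;\ZM)$ modulo torsion, is even and non-zero. By Donaldson \cite{do}, a definite intersection form of a closed smooth $4$-manifold is diagonalizable, so ours is indefinite. By Furuta \cite{fu}, a closed spin $4$-manifold with indefinite form satisfies $b_2\ge\frac54|\sigma|+2$. Hence $b^+(M)\ge2d+1\ge3$, and the classification of indefinite unimodular forms shows that the form of $M$ is
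$$2d(-E_8)\oplus b^+(M)\,U.$$

Map each summand $-E_8$ of $\Lambda$ diagonally into $d$ copies of $-E_8$. Map each summand $U$, with standard isotropic basis $e,e'$, into its own copy of $U$ by $e\mapsto e$ and $e'\mapsto de'$. Since $\Lambda$ is free, this lifts to a homomorphism $\phi:H^2(K;\ZM)\to H^2(M;\ZM)$ with
\begin{equation}\label{scale}
\la\phi(x)\cup\phi(y),[M]\ra=d\,\la x\cup y,[K]\ra,\qquad\forall\ x,y\in H^2(K;\ZM).
\end{equation}

We realize $\phi$ by a standard obstruction argument (cf.\ \cite{dw}). A basis of $H^2(K;\ZM)$ defines a map from $K$ to $B:=(\CM\mathrm P^\infty)^{22}$, which we regard as an inclusion, and $\phi$ defines a map $g:M\to B$. The pair $(B,K)$ is $3$-connected, and $\pi_4(B,K)=H_4(B,K)$ by the Hurewicz theorem. The only obstruction to deforming $g$ into $K$ is therefore the image of $g_*[M]$ in $H_4(B,K)$. As $H^4(B;\ZM)$ is spanned by products of classes of degree 2, \eqref{scale} gives $g_*[M]=d[K]$, so the obstruction vanishes. The resulting map $f:M\to K$ induces $\phi$, and has degree $d$ by \eqref{scale}.
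\end{proof}

\begin{ath}\label{dim4}
Every closed connected spin $4$-manifold $M$ has a two-sided immersion in $K\times\RM$ inducing the given spin structure. In particular, $M$ is admissible and carries a generalized Killing spinor for some metric.
\end{ath}
\begin{proof}
Let $f$ be as in Lemma \ref{map}. By the signature theorem, the classes $p_1(\T M)$ and $p_1(f^*\T K)$ both take the value $-48d$ on $[M]$. Spin bundles of rank $5$ over a $4$-complex are classified by the class $\frac12p_1$, and $H^4(M;\ZM)=\ZM$. We thus have an isomorphism of spin bundles
$$\T M\oplus\RM\cong f^*\T K\oplus\RM .$$
It restricts to an injective bundle map $\T M\to\T(K\times\RM)$. By Hirsch's theorem \cite{hi}, in positive codimension every injective bundle map is homotopic, through such maps, to the differential of an immersion. This immersion has the required properties, and $K\times\RM$ has a parallel spinor.
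\end{proof}

\subsection{The case of dimension $4k\ge8$}
The next result holds for all $k$, but is a restriction only when $k\ge2$.

\begin{ath}\label{p1}
If an admissible manifold $M^{4k}$ has a non-zero Pontryagin number, then $p_1(M)\ne0$ in $H^4(M;\RM)$.
\end{ath}
\begin{proof}
Take $\Z=M\times\RM$. It suffices to prove the statement for a finite cover of $M$, so by Lemma \ref{line} we may assume that $\Z$ has a parallel unit vector field. We apply Section \ref{meas} with $H=\SO(n)$ and with $u$ consisting of the components of $R$. The function $|R|^2$ is not identically zero, since $M$ has a non-zero Pontryagin number. Lemma \ref{phi} and Corollary \ref{pos} give
$$8\pi^2\,\la p_1(M)\cup[\Phi|_M],[M]\ra=\int_M|R|^2\,\upsilon\ne0 .$$
Hence $p_1(M)\ne0$.
\end{proof}

For example, the Cayley plane is not admissible, since it has signature $\pm1$ and no cohomology in degree 4. For examples in each dimension, recall that a closed connected manifold is {\it almost parallelizable} if the complement of a point is parallelizable. Such manifolds with non-zero signature exist in every dimension $4k$ \cite{km}.

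\begin{ecor}\label{hp}
Let $k\ge2$. An almost parallelizable $4k$-manifold is admissible if and only if its signature vanishes. Moreover, there is a closed manifold $M^{4k}$ such that $M\times\RM$ has an $\SU(2k)$-structure, but no metric with a non-zero parallel spinor.
\end{ecor}
\begin{proof}
The stable tangent bundle of an almost parallelizable manifold is pulled back from a class $x\in\pi_{4k}(B\SO)=\ZM$ by a map of degree one to the sphere. Thus $p_1=0$, and the signature is a non-zero multiple of $x$ \cite{km}. If $x=0$, the manifold is stably parallelizable and immerses in $\RM^{4k+1}$. If $x\ne0$, Theorem \ref{p1} applies.

Let now $M_0$ be almost parallelizable with $x\ne0$, and put $M:=M_0\#M_0$. This manifold is almost parallelizable with class $2x$, so it is not admissible. But $2x$ is the real bundle underlying the complexification of $x$, and $\pi_{4k}(B\SU(2k))\to\pi_{4k}(B\mathrm U)$ is an isomorphism. Bundles of rank $4k+1$ over $M$ are determined by their stable class, so $\T M\oplus\RM$ reduces to $\SU(2k)$.
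\end{proof}

\subsection{The simply connected case}
We describe orbifolds through their frame bundles. By a {\it compact orbifold with a parallel spinor} we mean a quotient $N^n=Q/H$ of the following kind:
\begin{itemize}
\item $H\subset\SO(n)$ is a compact connected group which lifts to a subgroup of $\Spin(n)$ fixing a non-zero spinor;
\item $Q$ is a closed connected manifold on which $H$ acts locally freely;
\item $Q$ has an equivariant coframe $(\theta,\omega)$ with values in $\RM^n\oplus\mathfrak h$, such that $\omega$ is a connection form, $\theta$ vanishes on the orbits, and $d\theta=-\omega\wedge\theta$.
\end{itemize}
In other words, $Q$ is a torsion-free $H$-structure on $N$. A {\it map} $f:M\to N$ consists of a principal $H$-bundle $P_f\to M$ and a smooth equivariant map $P_f\to Q$. We set $f^*\T N:=P_f\times_H\RM^n$. When $N$ is a manifold, these are the usual notions.

Let $M^n$ be simply connected and admissible, with a non-zero Pontryagin number, and take $\Z=M\times\RM$. By Lemma \ref{line}, the parallel vector fields on $\Z$ are the constant multiples of a unit field $V$. The holonomy group $H\subset\SO(n)$ is a product of groups from \eqref{list}, so it satisfies the first condition above. We apply Section \ref{meas} to the holonomy bundle $P$, with $u$ consisting of the components of $R$.

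\begin{elem}\label{kill}
The kernel $D$ of $dj$ is spanned by $V$.
\end{elem}
\begin{proof}
Assume that $D':=D\cap\ker\tau$ is non-zero. We first construct a Killing field, following Nomizu \cite{no}. Define a linear connection on $\T P$ by $\nabla'_XY:=[X,Y]$ for $X\in\{X_1,\ldots,X_s,V\}$. The flows of these fields preserve $D$ and $\tau$, so $\nabla'$ preserves $D'$. By the Jacobi identity, its curvature satisfies
$$R'_{X_a,X_b}Y=-\sum_cY(C_{ab}^c)\,X_c,\qquad R'_{V,X_a}Y=0 .$$
It therefore vanishes on $D'$. Parallel transport along the fibres of $P$ is given by the action of $H$, so the flat bundle $D'$ descends to $\Z$.

Since $\Z$ is simply connected, $D'$ has a non-zero parallel section $Y$. This vector field is $H$-invariant and preserves $\theta$, $\omega$ and $\tau$. It is thus the natural lift of a non-zero Killing field $\xi$ on $\Z$, which is orthogonal to $V$ and commutes with $V$.

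We now enlarge the family $u$ by the components $\theta(Y)$ of $\xi$, which are analytic and annihilated by $V$. Let $\tilde Q$ and $\tilde\mu$ be the corresponding manifold and measure. Both $|\xi|^2$ and $|\nabla\xi|^2$ define $H$-invariant smooth functions on $\tilde Q$. As $\Z$ is Ricci-flat and $V|\xi|^2=0$, Bochner's formula reads
$$|\nabla\xi|^2=\tfrac12\sum_{a=1}^nX_aX_a|\xi|^2 .$$
Proposition \ref{sign} yields $\tilde\mu(|\nabla\xi|^2)=0$, so $\nabla\xi=0$ by Corollary \ref{pos}. Then $\xi$ is a multiple of $V$, a contradiction.
\end{proof}

This leads to the announced characterization.

\begin{ath}\label{main}
Let $M^n$ be a closed simply connected manifold with a non-zero Pontryagin number. Then $M$ is admissible if and only if there are a compact orbifold $N^n$ with a parallel spinor and a map $f:M\to N$ such that
\begin{equation}\label{tan}
\T M\oplus\RM\cong f^*\T N\oplus\RM .
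\end{equation}
Moreover, every metric with a parallel spinor on $M\times\RM$ is pulled back from the product metric on $N\times\RM$ for some such $N$.
\end{ath}
\begin{proof}
Assume that $\Z=M\times\RM$ has a parallel spinor, and keep the above notation. The manifold $Q$ is compact by Corollary \ref{pos}, and has dimension $s$ by Lemma \ref{kill}. The projections of $X_1,\ldots,X_s$ therefore form a frame of $Q$, and in particular $H$ acts locally freely. The dual coframe pulls back to $(\theta,\omega)$ under the surjective equivariant submersion $j$, so it has all the required properties. Thus $N:=Q/H$ is a compact orbifold with a parallel spinor.

The restriction of $j$ to $P|_M$ is a map $f:M\to N$ with $f^*\T N=E|_M$, which gives \eqref{tan}. Since $\Z$ is simply connected, $\tau=dt$ for some function $t$ on $\Z$. Then $(j,t):P\to Q\times\RM$ is an equivariant local diffeomorphism preserving the coframes. This proves the last statement.

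Conversely, let $N$ and $f$ satisfy \eqref{tan}. The manifold $W:=(P_f\times_HQ)\times\RM$ fibres over $M$, and $f$ defines a section $\sigma:M\to W$. The equations $\theta=0$, $dt=0$ define a foliation $\mathcal F$ of $W$ of codimension $n+1$. Its local leaf spaces are the orbifold charts of $N\times\RM$, so $\mathcal F$ has a torsion-free transverse $H$-structure. Its normal bundle $\nu$ satisfies $\sigma^*\nu=f^*\T N\oplus\RM$.

By \eqref{tan}, there is a bundle map $\T(M\times\RM)\to\T W$ whose projection to $\nu$ is fibrewise bijective. The Gromov--Phillips theorem \cite{ph} states that on an open manifold, every bundle map transverse to a foliation is homotopic, through such maps, to the differential of a transverse map. We thus get a map $M\times\RM\to W$ transverse to $\mathcal F$. It induces local diffeomorphisms to the local leaf spaces, and pulls back the transverse structure to a torsion-free $H$-structure on $M\times\RM$. The corresponding metric has a parallel spinor.
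\end{proof}

\section{Final remarks and open questions}\label{final}

The non-vanishing of $\int_M\upsilon$ has two further consequences.

\begin{ecor}
Let $M^n$ be a simply connected admissible manifold with a non-zero Pontryagin number and $b_2(M)=0$. Then $n=8l$ for some integer $l\le b_4(M)$. In particular, $\HM\mathrm P^k$ is not admissible for $k\ge3$.
\end{ecor}
\begin{proof}
By Lemma \ref{line}, each non-flat factor of $\Z=M\times\RM$ carries a parallel K\"ahler form or a parallel Cayley $4$-form. Up to a constant, $\upsilon$ is a product of positive powers of these forms. As $\int_M\upsilon\ne0$ and $b_2(M)=0$, all $l$ factors have holonomy $\Spin(7)$. Their Cayley forms $\Phi_1,\ldots,\Phi_l$ are linearly independent in $H^4(M;\RM)$, because the integral of $\Phi_a\wedge\Phi_b\wedge\prod_{c\ne b}\Phi_c^2$ over $M$ is non-zero exactly when $a=b$. Finally, $\HM\mathrm P^k$ has $b_2=0$, $b_4=1$, and $p_1^k\ne0$ for $k\ge2$.
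\end{proof}

\begin{ecor}
Let $M$ be a closed connected two-sided hypersurface of constant mean curvature in a manifold with a parallel spinor. If $M$ has a non-zero Pontryagin number, then it is minimal. If it is moreover simply connected, then it is totally geodesic.
\end{ecor}
\begin{proof}
Passing to a tubular neighbourhood, and to a double cover if necessary, we may assume that $V$ exists. Along $M$ write $V=\eta+c\,\mathbf n$, with $\eta$ tangent to $M$ and $\mathbf n$ the unit normal. If $S$ is the shape operator, then $\nabla_X\eta=c\,S(X)$ (for $n=4$, compare \cite[Lemma 4.1]{ms}). Taking the trace and integrating gives $\tr(S)\int_Mc\,\vol_M=0$. Since $\upsilon|_M=\pm c\,\vol_M$, Corollary \ref{pos} shows that $\tr(S)=0$. The $1$-form $\eta$ is then closed and co-closed. If $M$ is simply connected, it follows that $\eta=0$, so $c=\pm1$ and $S=0$.
\end{proof}

Corollary \ref{pos} also explains why gauge theory enters the proof of Theorem \ref{dim4}. A parallel spinor on $\Z^5$ reduces the holonomy to a subgroup of $\SU(2)$. For a suitable orientation of $E$, there are then parallel $2$-forms $\omega_1,\omega_2,\omega_3$ with $\omega_a\wedge\omega_b=2\delta_{ab}\upsilon$, and $\rho=-|R|^2\upsilon$. If $M^4\subset\Z$ has negative signature, we get $\int_M|R|^2\upsilon>0$, hence $\int_M\upsilon>0$ and $b^+(M)\ge3$. The theorem thus implies the inequality on which its proof rests.

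Our results leave the following questions open:

\begin{itemize}
\item Does Theorem \ref{p1} hold for manifolds with a smooth, non-analytic generalized Killing spinor? Such a spinor need not come from an ambient parallel spinor \cite{amm,br}, and analyticity is essential in Lemma \ref{class}.
\item Is $\HM\mathrm P^2$ admissible? The map $f$ in Theorem \ref{main} has non-zero degree, so this would produce a compact orbifold with holonomy $\Spin(7)$ and the real cohomology of $\HM\mathrm P^2$.
\item Does Theorem \ref{main} remain true for arbitrary fundamental groups?
\item Does the h-principle hold in dimension $4k\ge8$ when all Pontryagin numbers vanish? Our obstructions say nothing in this case.
\end{itemize}

\end{document}
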